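\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\rul}[1]{\stackrel{#1}{\hookrightarrow}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{An Urn Game for Probabilistic Bisimilarity,\\ and Short Proofs for Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Forejt, Jan\v{c}ar, Kiefer and Worrell proved that bisimilarity of probabilistic pushdown automata reduces in exponential time to bisimilarity of ordinary pushdown automata, and is therefore decidable. They also placed the problem in EXPTIME for visibly pushdown automata, in 2-EXPTIME for basic process algebras, and in PSPACE for one-counter automata. We give short proofs of these results. Our reduction replaces a distribution by an urn from which balls are discarded until one remains. The three complexity bounds are proved from first principles, using neither a reduction nor the corresponding non-probabilistic theorems. For basic process algebras the argument comes down to a pigeonhole lemma and a single deduction rule, and it also simplifies the known proof of the non-probabilistic bound.
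\end{abstract}

\section{Introduction}

Bisimilarity is one of the few behavioural equivalences that remain decidable on natural classes of infinite-state systems. S\'enizergues~\cite{Sen05} proved it decidable for pushdown automata (PDA), where the problem is now known to be Ackermann-complete~\cite{JS19,ZYLX20}. It is in EXPTIME for visibly pushdown automata~\cite{Srb09}, in 2-EXPTIME for basic process algebras~\cite{BCS95,Jan13}, and in PSPACE for one-counter automata~\cite{BGJ14}.

The main result of Forejt, Jan\v{c}ar, Kiefer and Worrell~\cite{FJKW18} is that decidability and these three upper bounds persist when probabilistic branching is added to non-deterministic branching. The resulting models are called pPDA, pvPDA, pBPA and pOCA. Their proof simulates a probabilistic step by three ordinary steps, passing through subsets of supports and using probability thresholds as actions. This simulation is exponentially large, so the known complexity bounds cannot simply be applied to it. For pBPA and pOCA they explain instead how to modify the proofs in~\cite{Jan13} and~\cite{BGJ14}. A complete verification thus includes those two proofs, reread for an implicitly given automaton.

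\medskip

\emph{Our contribution.}
We prove the same result with less machinery. Apart from textbook facts we use only S\'enizergues's theorem. As in~\cite{FJKW18}, it serves only for the decidability statement, of which it is a special case.

\begin{itemize}
\item For pPDA (Theorem~\ref{thm:ppda}) we regard a distribution as an urn and add one kind of transition, which discards a ball. No subsets, thresholds or numerical actions are needed. Common denominators and multisets are familiar in this area~\cite{LS91,FPF08}, but we are not aware of an earlier use of this reduction.

\item For pvPDA (Theorem~\ref{thm:pvpda}) we compute one greatest fixed point. This is dual to the computation in~\cite{FJKW18}, with the games and the separate rules for three types of action removed.

\item For pBPA (Theorem~\ref{thm:pbpa}) the saving is largest. From Jan\v{c}ar~\cite{Jan13} we take the use of periodic words and the statement of a cancellation lemma. We prove the lemma by a pigeonhole argument on the pairs used by Hirshfeld, Jerrum and Moller~\cite{HJM96}, which yields a self-bisimulation in the sense of Caucal~\cite{Cau90}. One deduction rule then replaces the Prover--Refuter game and its three types of decomposition. We need no calculations with equivalence levels, no canonical presentations of infinite words, and no decreasing size measure.

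\item For pOCA (Theorem~\ref{thm:poca}) we keep the strategy of B\"ohm, G\"oller and Jan\v{c}ar~\cite{BGJ14}, based on distances, belts and pumping; it was first adapted to probabilities in~\cite{FJKW12}. What we add is a short complete proof along these lines, with no auxiliary transition systems.
\end{itemize}

The hardness results for fully probabilistic automata in~\cite{FJKW18} are independent of the above, and we do not revisit them.

After the definitions in Section~\ref{sec:prelim}, we present the urn game in Section~\ref{sec:game} and prove the four theorems in Section~\ref{sec:upper}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Probability distributions take rational values. We write $\supp d$ for the support of $d$, and $d(E)$ for $\sum_{s\in E}d(s)$.

\subsection{Labelled Transition Systems}

A \emph{probabilistic labelled transition system} (pLTS) has a countable set $S$ of states, a finite set of actions, and transitions $s\tran{a}d$, where $d$ is a distribution on $S$. There are finitely many transitions for each $s$ and $a$. The elements of $\supp d$ are \emph{successors} of $s$, and a \emph{path} is a sequence of steps to successors. A state without transitions is \emph{dead}. In an \emph{LTS} every distribution is concentrated on one state.

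Let $R$ be an equivalence on $S$. Distributions $d,e$ are \emph{$R$-equivalent} if $d(E)=e(E)$ for all $R$-classes $E$. Let $F(R)$ relate two states if every transition of either can be answered by a transition of the other with the same action and an $R$-equivalent distribution. \emph{Bisimilarity} $\sim$ is the largest equivalence $R$ with $R\subseteq F(R)$. Its approximants are ${\sim_0}=S\times S$ and ${\sim_{n+1}}=F(\sim_n)$. It is standard that they decrease and that their intersection is $\sim$. Bisimilar states \emph{match paths}: if $s\sim t$ and $s$ reaches $s'$ in $j$ steps, then $t$ reaches some $t'\sim s'$ in $j$ steps.

In a round of the usual game on an LTS, Attacker takes a transition from one of two states. Defender must take an equally labelled transition from the other, or lose. She can survive $n$ rounds from $(s,t)$ iff $s\sim_n t$.

\subsection{Pushdown Automata and Their Subclasses}

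A \emph{pPDA} $\Delta$ has finite sets $Q$, $\Gamma$ and $\Sigma$ of control states, stack symbols and actions. It has finitely many rules $pX\rul{a}d$, where $pX\in Q\Gamma$, $a\in\Sigma$, and $d$ is a distribution on $Q\Gamma^{\le2}$. Probabilities are fractions written in binary. The states of the generated pLTS $\calL_\Delta$ are the \emph{configurations} in $Q\Gamma^*$. A configuration $s=pX\alpha$ has \emph{head} $pX$, and we put $s[c]=c\alpha$ for $c\in Q\Gamma^{\le2}$. Each rule $pX\rul{a}d$ is a \emph{rule of $s$}, and gives an $a$-transition from $s$ to the image of $d$ under $c\mapsto s[c]$. A configuration with empty stack has no rules. The \emph{bisimilarity problem} is to decide $s\sim t$, given $\Delta$, $s$ and $t$.

We consider the following subclasses.
\begin{itemize}
\item In a \emph{PDA} all supports are singletons.
\item In a \emph{pvPDA} the action of a rule determines the length of the stack words in its support.
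\item A \emph{pBPA} has one control state, which we omit.
\item A \emph{pOCA} has $\Gamma=\{I,Z\}$. Its rules replace $I$ by $\eps$, $I$ or $II$, and $Z$ by $Z$ or $IZ$. Its configurations are $p(m)=pI^mZ$, where $m$ is the \emph{counter}.
\end{itemize}

\subsection{Covering}

We extend the condition defining $F(R)$ to arbitrary relations $R$ on configurations, in a standard way (cf.~\cite{VR99}). Take a rule of $s$ and a rule of $t$ with the same action, and with distributions $d$ and $e$. We call each $(c,c')\in\supp d\times\supp e$ an \emph{outcome} of $(s,t)$, and $(s[c],t[c'])$ a \emph{neighbour} of $(s,t)$. Form a bipartite graph on the disjoint union of the two supports, joining $c$ to $c'$ if $(s[c],t[c'])\in R$. The two rules \emph{match} if in each connected component the $d$-mass of the left side equals the $e$-mass of the right side.

We say that $R$ \emph{covers} $(s,t)$ if every rule of either configuration matches a rule of the other. This can be tested in polynomial time once we know which neighbours lie in $R$.

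\begin{prop}\label{prop:cover}\leavevmode
\begin{enumerate}
\item $s\sim_{n+1}t$ iff $\sim_n$ covers $(s,t)$. If $s\sim t$, then $\sim$ covers $(s,t)$.
\item \textup{(Locality.)} Let $R$ cover $(s,t)$, and let $s',t'$ have the same heads as $s,t$, respectively. If $(s[c],t[c'])\in R$ implies $(s'[c],t'[c'])\in R'$ for every outcome $(c,c')$, then $R'$ covers $(s',t')$. In particular, covering is monotone in $R$.
\item If $s,t$ have the same head and $(s[c],t[c])\in R$ for every outcome of the form $(c,c)$, then $R$ covers $(s,t)$.
\item If $R$ covers each of its own pairs, then $R\subseteq{\sim}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $R$ be an equivalence. A class reached from both supports gives one component, and a class reached from only one gives isolated vertices of positive mass. So matching is $R$-equivalence of the induced distributions.
(2) Adding edges only merges components.
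(3) Each rule matches itself, as the two copies of each $c$ are adjacent.
(4) By (1) and (2), $R\subseteq{\sim_n}$ implies $R\subseteq{\sim_{n+1}}$.
\end{proof}

\section{An Urn Game for Probabilistic Bisimilarity}\label{sec:game}

Let $\calL$ be a pLTS whose probabilities are all multiples of $1/N$, for an integer $N\ge2$. Every pPDA generates such a system. An \emph{urn} is a multiset of at least one and at most $N$ states, called its \emph{balls}. A distribution $d$ gives the urn $Nd$, which has $Nd(s)$ copies of each $s$. We identify a state $s$ with the urn whose only ball is $s$.

The LTS $\calL'$ has the urns as states and one new action $\#$. Its transitions are
\[
s\tran{a}Nd\quad\text{if $s\tran{a}d$ in $\calL$},
\qquad\qquad
u\tran{\#}u-s\quad\text{if $|u|\ge2$ and $s\in u$}.
\]
We write $\sim'$ and $\sim'_n$ for its bisimilarity and approximants.

\begin{exa}
Let $x\not\sim y$, and compare the urns $\{x,x,y\}$ and $\{x,y,y\}$. Attacker discards $y$ from the first. Whatever Defender discards, the second still contains a $y$. Attacker changes sides and keeps that ball, so the play arrives at $(x,y)$.
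\end{exa}

The same strategy works in general.

\begin{lem}\label{lem:urn}
For all states $s,t$ of $\calL$ and all $n$, we have $s\sim_n t$ iff $s\sim'_{nN}t$. Hence $s\sim t$ iff $s\sim't$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Assume the statement for $n$. We claim that for urns $u,v$ with $j$ balls each,
\[
u\sim'_{nN+j-1}v\quad\iff\quad u(E)=v(E)\text{ for every $\sim_n$-class $E$},
\]
where $u(E)$ counts the balls in $E$. Taking $j=N$ then gives the statement for $n+1$.

If the counts agree, Defender always discards a ball from the same class as Attacker did. After $j-1$ rounds the two remaining balls are in the same class, so she survives $nN$ more rounds.

Otherwise $u(E)>v(E)$ for some $E$. Attacker discards from $u$ all balls outside $E$. The second urn now has $u(E)>v(E)$ balls, so one of them is outside $E$. Attacker discards all other balls of that urn. After $j-1$ rounds in total, one remaining ball is in $E$ and the other is not, so he wins within $nN$ more rounds.
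\end{proof}

\noindent\emph{Remark.}
For an arbitrary pLTS one can discard mass instead of balls. Call a non-zero real function $u$ with $0\le u\le d$ a \emph{portion} of $d$. Two distributions $d,e$ are $R$-equivalent iff for each portion of either, the other has a portion of equal mass whose support meets the same classes. Indeed, given $u\le d$, spread the mass $u(E)$ over each class $E$ in proportion to $e$. Conversely, if $d(E)>e(E)$, the restriction of $d$ to $E$ has no counterpart. Thus the three steps $s\tran{a}d\tran{u(S)}u\tran{\#}t$, for $t\in\supp u$, simulate one probabilistic step. This recovers, in substance, the game of~\cite{FJKW18}; see also~\cite{DLT08}. We shall not need it.

\section{Upper Bounds for pPDA and Their Subclasses}\label{sec:upper}

The four subsections are independent of one another.

\subsection{Bisimilarity of pPDA is Decidable}

\begin{thm}\label{thm:ppda}
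From a pPDA $\Delta$ one can construct in exponential time a PDA $\Delta'$, with the same control states and additional stack symbols, such that two configurations of $\Delta$ are bisimilar in $\calL_\Delta$ iff they are bisimilar in $\calL_{\Delta'}$. Consequently the bisimilarity problem for pPDA is decidable.
\end{thm}

\begin{proof}
Let $N$ be twice the product of the denominators in $\Delta$. Add a stack symbol $\langle u\rangle$ for every multiset $u$ over $Q\Gamma^{\le2}$ with $2\le|u|\le N$. There are at most $(N+1)^{|Q\Gamma^{\le2}|}$ of these, which is exponential in the size of $\Delta$. Fix $q_0\in Q$. Put $\bar u=q_0\langle u\rangle$ if $|u|\ge2$, and $\bar u=c$ if $u=\{c\}$. The rules of $\Delta'$ are
\[
pX\rul{a}\overline{Nd}\quad\text{if $pX\rul{a}d$ in $\Delta$},
\qquad\qquad
\bar u\rul{\#}\overline{u-c}\quad\text{if $|u|\ge2$ and $c\in u$}.
\]
For $\alpha\in\Gamma^*$, send $\bar u\alpha$ to the urn obtained by appending $\alpha$ to every element of $u$. This map fixes the configurations of $\Delta$. It takes the transitions of $\bar u\alpha$ onto those of its image in $(\calL_\Delta)'$, so $\bar u\alpha$ is bisimilar to its image. Lemma~\ref{lem:urn} now gives the first claim. The second follows because bisimilarity of PDA without $\eps$-transitions is decidable~\cite{Sen05}.
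\end{proof}

\subsection{Bisimilarity of pvPDA is in EXPTIME}

\begin{thm}\label{thm:pvpda}
Bisimilarity of pvPDA can be decided in exponential time.
\end{thm}

\begin{proof}
Let $T(\alpha,\beta)=\{(p,q)\mid p\alpha\sim q\beta\}$, and define $T_n$ likewise from $\sim_n$. If $\alpha$ or $\beta$ is empty, then $p\alpha\sim q\beta$ iff both configurations are dead. So it suffices to compute maps $f_{X,Y}$ such that
\begin{equation}\label{eq:table}
T(X\alpha,Y\beta)=f_{X,Y}(T(\alpha,\beta))\qquad\text{for all }X,Y,\alpha,\beta.
\end{equation}

A \emph{table} $h$ is a family of monotone maps $h_{X,Y}$ on the subsets of $Q\times Q$. We extend it to words of equal length by $h_{\eps,\eps}=\mathrm{id}$ and $h_{X\sigma,Y\tau}=h_{X,Y}\circ h_{\sigma,\tau}$. Let $\Phi(h)_{X,Y}(A)$ consist of those $(p,q)$ for which $(pX,qY)$ is covered by
\[
\{(p'\sigma,q'\tau)\mid |\sigma|=|\tau|\le2,\ (p',q')\in h_{\sigma,\tau}(A)\}.
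\]
Then $\Phi$ is a monotone operator on tables, and tables have exponential size. Iterating $\Phi$ from the table with constant value $Q\times Q$ therefore reaches a fixed point $f$ in exponential time. We verify~\eqref{eq:table}, using that every outcome $(p'\sigma,q'\tau)$ in a pvPDA has $|\sigma|=|\tau|$.

The inclusion $\subseteq$ holds for the initial table. If it holds for $h$, then $T(\sigma\alpha,\tau\beta)\subseteq h_{\sigma,\tau}(T(\alpha,\beta))$ whenever $|\sigma|=|\tau|$, so by locality it holds for $\Phi(h)$. Hence it holds for $f$.

For $\supseteq$ it suffices to show $f_{X,Y}(T_n(\alpha,\beta))\subseteq T_n(X\alpha,Y\beta)$ for all $n$ and all arguments. This is trivial for $n=0$. If it holds for $n$, then for $|\sigma|=|\tau|$ we get
\[
f_{\sigma,\tau}(T_{n+1}(\alpha,\beta))\subseteq f_{\sigma,\tau}(T_n(\alpha,\beta))\subseteq T_n(\sigma\alpha,\tau\beta).
\]
Since $f=\Phi(f)$, locality gives the statement for $n+1$.
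\end{proof}

\subsection{Bisimilarity of pBPA is in 2-EXPTIME}

\begin{thm}\label{thm:pbpa}
Bisimilarity of pBPA can be decided in doubly exponential time.
\end{thm}

We may assume that $\eps$ is the only dead word. To arrange this, append a new symbol $\bot$ to both input words, and add a rule $X\rul{\#}X$, with $\#$ a new action, for every symbol $X$ including $\bot$. The words $\alpha\bot$ then form a copy of the original system with a $\#$-loop at every state, and these loops do not affect bisimilarity.

We also admit ultimately periodic infinite words as configurations, with the conventions $\eps^\omega=\eps$ and $\alpha\beta=\alpha$ for infinite $\alpha$. Proposition~\ref{prop:cover} is unaffected.

The \emph{norm} $\norm\alpha$ is the length of a shortest path from $\alpha$ to $\eps$, or $\infty$ if there is none. A word of finite norm is \emph{normed}. The norm is additive, is at least the length, and is equal on bisimilar words. Put $g=|\Gamma|$ and $M=2^g$. The norm of a normed symbol is one plus the sum of at most two smaller norms of symbols, so it is at most $M$.

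\begin{prop}\label{prop:words}\leavevmode
\begin{enumerate}
\item If $\alpha\sim_n\beta$, then $X\alpha\sim_{n+1}X\beta$ and $\alpha\mu\sim_n\beta\mu$. So $\sim_n$ and $\sim$ are congruences.
\item If $\alpha$ is unnormed, then $\alpha\mu\sim\alpha$.
\item If $\beta\sim\delta\beta$ with $\delta\in\Gamma^+$, then $\beta\sim\delta^\omega$.
\item Let $\alpha\sim\tau\beta$ with $\tau$ finite, and let $\alpha$ reach $\alpha'$ in $j\le\norm\tau$ steps. Then $\alpha'\sim\gamma\beta$ for some $\gamma$ with $|\gamma|\le|\tau|+j$ and $\norm\gamma\ge\norm\tau-j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Use induction on $n$, with Proposition~\ref{prop:cover}(3) for the first claim and locality for the second.
(2) Successors of unnormed words are unnormed, so the set of all these pairs covers itself.
(3) By (1), $\beta\sim\delta^n\beta\sim_n\delta^n\delta^\omega=\delta^\omega$ for every $n$.
(4) Match the path from $\tau\beta$. As $j\le\norm\tau$, no step rewrites a symbol of $\beta$, so the matching path ends in $\gamma\beta$, where $\tau$ reaches $\gamma$ in $j$ steps.
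\end{proof}

The next lemma says that a suffix can be cancelled unless it is bisimilar to a word with a short period. It is a probabilistic version of the case of \cite[Lemma~3.11]{Jan13} that we need. Put
\[
L=(2g^2+4)M,\qquad D=L(M+1).
\]

\begin{lem}\label{lem:cancel}
Let $\eta\beta\sim V\beta$, where $|\eta|\le L$ and $V$ is a normed symbol. Then $\eta\sim V$, or $\beta\sim\delta^\omega$ for some $\delta$ with $1\le|\delta|\le D$.
\end{lem}

\begin{proof}
Suppose that there is no such $\delta$. For finite words write $\sigma\approx\tau$ if $\sigma\beta\sim\tau\beta$. We first note that
\begin{equation}\label{eq:norm}
\sigma\approx\tau\ \text{ and }\ |\sigma|,|\tau|\le L\quad\Longrightarrow\quad\norm\sigma=\norm\tau.
\end{equation}
Indeed, if $\norm\sigma<\norm\tau$, then $\sigma\beta$ reaches $\beta$ in $\norm\sigma\le LM$ steps. Proposition~\ref{prop:words}(4) gives $\beta\sim\delta\beta$ with $1\le|\delta|\le D$, and so $\beta\sim\delta^\omega$.

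For normed symbols $X,Y$ with $\norm X\le\norm Y$, fix a word $\gamma_{XY}$ reached after $\norm X$ steps on a shortest path from $Y$ to $\eps$. Thus $\norm{X\gamma_{XY}}=\norm Y$. Let
\[
P_b=\{(X\gamma_{XY},Y)\mid X\gamma_{XY}\mu\approx Y\mu\text{ for some $\mu$ with }\norm{Y\mu}\le b\},
\]
and let $\equiv_b$ be the congruence on $\Gamma^*$ generated by $P_b$. We claim that for $b\le L-M$,
\begin{equation}\label{eq:gen}
\sigma\mu\approx\tau\mu\ \text{ and }\ \norm{\sigma\mu}=\norm{\tau\mu}\le b\quad\Longrightarrow\quad\sigma\equiv_b\tau.
\end{equation}
We use induction on $\norm\sigma=\norm\tau$, the case $0$ being trivial. Write $\sigma=X\sigma'$ and $\tau=Y\tau'$, where by symmetry $\norm X\le\norm Y$, and let $\gamma=\gamma_{XY}$. The word $\tau\mu\beta$ reaches $\gamma\tau'\mu\beta$ in $\norm X$ steps. By Proposition~\ref{prop:words}(4), $\gamma\tau'\mu\approx\xi\sigma'\mu$ for some $\xi$ with $|\xi|\le M+1$. Both sides have length at most $b+M\le L$, so their norms agree by~\eqref{eq:norm}. But $\norm{\gamma\tau'}=\norm{\sigma'}$, so $\xi=\eps$ and $\gamma\tau'\mu\approx\sigma'\mu$. By induction $\sigma'\equiv_b\gamma\tau'$. Moreover $X\gamma\tau'\mu\approx\sigma\mu\approx Y\tau'\mu$, so $(X\gamma,Y)\in P_b$. Hence $\sigma\equiv_b X\gamma\tau'\equiv_b\tau$, which proves~\eqref{eq:gen}.

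The sets $P_M\subseteq P_{3M}\subseteq\dots\subseteq P_{(2g^2+3)M}$ have at most $g^2$ elements, so two consecutive ones coincide. Fix $b\ge M$ with $P_b=P_{b+2M}$ and $b+2M\le L-M$.

We show $P_b\subseteq{\sim_n}$ by induction on $n$. Assume it for $n$, so that ${\equiv_{b+2M}}={\equiv_b}\subseteq{\sim_n}$. Take $(X\gamma,Y)\in P_b$ with witness $\mu$. Let $(\sigma,\tau)$ be a neighbour of $(X\gamma,Y)$ such that $\sigma\mu\approx\tau\mu$. The words $\sigma\mu$ and $\tau\mu$ have length at most $b+1$, so by~\eqref{eq:norm} they have the same norm.
\begin{itemize}
\item If this norm is finite, it is at most $b+2M$ because $|\tau|\le2$. Then $\sigma\equiv_{b+2M}\tau$ by~\eqref{eq:gen}.
\item If it is infinite, then $\sigma$ and $\tau$ are unnormed, and $\sigma\sim\sigma\mu\beta\sim\tau\mu\beta\sim\tau$.
\end{itemize}
In both cases $\sigma\sim_n\tau$. Since $\sim$ covers $(X\gamma\mu\beta,Y\mu\beta)$, locality shows that $\sim_n$ covers $(X\gamma,Y)$. This completes the induction.

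Therefore ${\equiv_b}\subseteq{\sim}$. Finally, $\eta\approx V$ gives $\norm\eta=\norm V\le b$ by~\eqref{eq:norm}, and then $\eta\equiv_b V$ by~\eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pbpa}]
Let $\alpha_0,\beta_0$ be the input words. Give each symbol $X$ the \emph{weight} $\min(\norm X,M)$, and extend weights additively to finite words. Let $W$ be the set of words $\sigma\delta^\omega$ such that $|\delta|\le D$ and $\sigma$ has weight at most $M(M+3+|\alpha_0\beta_0|)$. It contains $\alpha_0$ and $\beta_0$. By rotating $\delta$, each non-empty word of $W$ can be written in this form with $\sigma\ne\eps$. So $W$ is closed under replacing the first symbol by a word of no greater weight, and in particular under deleting it.

We say that a relation $R\subseteq W\times W$ always \emph{justifies} $(\eps,\eps)$, and that it justifies $(X\alpha,Y\beta)$ if there are $\alpha',\beta',\mu\in W$ such that
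\begin{itemize}
\item $R$ covers $(X\alpha',Y\beta')$,
\item $(\alpha,\alpha'\mu)\in R$ or $X$ is unnormed, and
\item $(\beta,\beta'\mu)\in R$ or $Y$ is unnormed.
\end{itemize}
This notion is monotone in $R$. The algorithm starts with $W\times W$ and deletes unjustified pairs for as long as possible. It ends with the largest relation $R$ that justifies all its own pairs. The set $W$ has doubly exponential size. Its words have presentations of exponential length, and equality of two such words can be tested on prefixes of exponential length. So the running time is doubly exponential. It remains to show that $R$ is the restriction of $\sim$ to $W$.

If $R\subseteq{\sim_n}$, then by Proposition~\ref{prop:words}(1,2) every justified pair $(X\alpha,Y\beta)$ satisfies
\[
X\alpha\sim_{n+1}X\alpha'\mu\sim_{n+1}Y\beta'\mu\sim_{n+1}Y\beta.
\]
Hence $R\subseteq{\sim}$ by induction.

Conversely, we show that the restriction of $\sim$ to $W$ justifies each of its pairs $(X\alpha,Y\beta)$. By symmetry let $\norm X\le\norm Y$. If $X$ is unnormed, take $\alpha'=\beta'=\mu=\eps$. Otherwise Proposition~\ref{prop:words}(4) gives $\gamma$ with
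\[
\alpha\sim\gamma\beta,\qquad|\gamma|\le M+1,\qquad\norm\gamma\ge\norm Y-\norm X.
\]
Then $X\gamma\beta\sim Y\beta$, so by Lemma~\ref{lem:cancel} one of the following cases applies.
\begin{enumerate}
\item $Y$ is unnormed. Then so is $\gamma$, and $\alpha\sim\gamma$. Take $(\alpha',\beta',\mu)=(\gamma,\eps,\eps)$.
\item $Y$ is normed and $X\gamma\sim Y$. Then $\norm\gamma<\norm Y$, so $\gamma\beta\in W$. Take $(\gamma,\eps,\beta)$.
\item $\beta\sim\delta^\omega$ with $|\delta|\le D$. Take $(\gamma\delta^\omega,\delta^\omega,\eps)$.
\end{enumerate}
Each of our choices meets the last two requirements, and makes $X\alpha'$ and $Y\beta'$ bisimilar words of the form $\sigma\delta^\omega$ with $1\le|\sigma|\le M+2$ and $|\delta|\le D$. All successors of such words lie in $W$, so the first requirement is met too.
\end{proof}

\subsection{Bisimilarity of pOCA is in PSPACE}

\begin{thm}\label{thm:poca}
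Given a pOCA and configurations $p_0(m_0)$ and $q_0(n_0)$, with $m_0,n_0$ in binary, one can decide $p_0(m_0)\sim q_0(n_0)$ in polynomial space.
\end{thm}

Following~\cite{BGJ14}, we show that all bisimilar pairs, except for some easily recognized ones, lie near a few lines. Let $k=|Q|$. Induction on $n$ with Proposition~\ref{prop:cover}(3) gives
\begin{equation}\label{eq:high}
p(m)\sim_n p(m')\qquad\text{whenever }m,m'\ge n.
\end{equation}
A partition of a $k$-element set can be properly refined at most $k-1$ times. So we can fix $j<k$ such that $\sim_j$ and $\sim_{j+1}$ agree on $\{q(k)\mid q\in Q\}$. Call $s$ \emph{ordinary} if $s\sim_{j+1}q(k)$ for some $q$, and \emph{exceptional} otherwise. Then $\sim_j$ and $\sim_{j+1}$ agree on ordinary configurations. By~\eqref{eq:high}, exceptional configurations have counter below $k$.

Let $r(s)$ be the length of a shortest path from $s$ to an exceptional configuration, or $\infty$ if there is none. By path matching, $r$ is equal on bisimilar configurations. The relation
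\[
G=\{(s,t)\mid r(s)=r(t)=\infty,\ s\sim_j t\}
\]
covers itself, because configurations with $r=\infty$ are ordinary and their successors again have $r=\infty$. Hence $G\subseteq{\sim}$, and every bisimilar pair $(s,t)$ outside $G$ has $r(s)=r(t)<\infty$.

We use the classical hill-cutting argument (cf.~\cite{VP75}): \emph{a shortest path between configurations with counters at most $h$ keeps the counter at most $h+k^2$.} Suppose that its peak is higher. For each level above $h$, up to the peak, record the control states at the two visits to that level nearest to the peak, one on each side (at the top level both are the peak itself). Two levels $i<i'$ have the same record. The segment between the visits to $i'$, lowered by $i'-i$, can then replace the longer segment between the visits to $i$, a contradiction.

The same argument applies to \emph{descents}, that is, paths from some $p(1)$ to some $q(0)$ on which the counter is zero only at the end. Put $K=3k^3$. At most $K$ configurations have counter at most $k+k^2$. So $K$ bounds the lengths of shortest descents, and also all finite values $r(q(m))$ with $m\le k$. Put $C=4k^2K$.

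\begin{lem}\label{lem:linear}
Suppose that $r(p(m))$ is finite.
\begin{enumerate}
\item $|r(p(m))-\rho m|\le C/2$ for a fraction $\rho\ge1$ with numerator at most $kK$ and denominator at most $k$.
\item If $m,m'\ge3k^2$ and $m'\equiv m\pmod{k!}$, then $r(p(m'))$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Form a graph on $Q$ with an edge from $q$ to $q'$ if there is a descent from $q(1)$ to $q'(0)$. Its weight is the least length of such a descent. For $m\ge k$, cut a path from $p(m)$ to an exceptional configuration at its first visits to the levels $m-1,\dots,k$. This shows that $r(p(m))$ is the minimum, over all $q$ and all walks with $m-k$ edges from $p$ to $q$, of the weight of the walk plus $r(q(k))$.

If $m<2k$, then $r(p(m))\le kK$ and $\rho=1$ will do. Otherwise an optimal walk contains a cycle. Among the simple cycles formed by its edges, choose one of least mean weight $\rho\le K$, and let $\ell\le k$ be its length. The walk decomposes into simple cycles and fewer than $k$ further edges, so
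\[
r(p(m))\ge\rho(m-2k)\ge\rho m-C/2.
\]

Now mark one visit of the walk to the chosen cycle. On each side of the mark, delete closed subwalks of length divisible by $\ell$ for as long as possible. Fewer than $k\ell$ edges remain on each side, since otherwise a vertex would recur at positions congruent modulo $\ell$. So fewer than $2k^2$ edges remain in all. Inserting copies of the cycle at the mark restores the length $m-k$, and gives $r(p(m))\le\rho m+2k^2K=\rho m+C/2$. In the situation of (2), a suitable number of copies gives a walk with $m'-k$ edges and the same ends.
\end{proof}

A \emph{slope} is a fraction $\lambda$ with numerator and denominator in $\{1,\dots,C\}$. Its \emph{belt} consists of the pairs $(p(m),q(n))$ with $|n-\lambda m|\le C$. We call $m$ the \emph{column} of such a pair. Each column contains polynomially many belt pairs. We need three observations.
\begin{enumerate}
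\item[(a)] \emph{Every bisimilar pair outside $G$ lies in a belt.} Indeed, Lemma~\ref{lem:linear}(1) gives $|\rho m-\rho'n|\le C$, and we take $\lambda=\rho/\rho'$.

\item[(b)] \emph{A pair in $G$ with both counters at least $3k^2$ stays in $G$ when the counters are raised by multiples of $k!$.} This follows from Lemma~\ref{lem:linear}(2) and~\eqref{eq:high}.

\item[(c)] \emph{If a pair in the belt of $\lambda$ has column $m>4C^3$, then it and its neighbours lie in no other belt and have counters at least $3k^2$.} Membership in the belt of $\lambda'$ gives $|\lambda-\lambda'|m\le2C+1+\lambda'\le4C$, whereas distinct slopes differ by at least $1/C^2$. All the counters are at least $m/C-C-1\ge3k^2$.
\end{enumerate}

Put $P=(C!)^2$ and $H=(m_0+1+2^{C^4})P$. These numbers have polynomially many bits. Also $P>4C^3$, and $\lambda P$ is a multiple of $k!$ for every slope $\lambda$. For a set $R$ of belt pairs, let $R[a,b]$ be its part in the columns $a,\dots,b$.

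\begin{lem}\label{lem:pump}
The input pair is bisimilar iff there is a set $R$ of belt pairs such that $R\cup G$ contains the input pair and covers every pair in $R[0,H]$.
\end{lem}

\begin{proof}
If the input pair is bisimilar, take all bisimilar belt pairs; then $R\cup G={\sim}$ by (a).

Conversely, let $R$ be given. For a multiple $a$ of $P$, define its \emph{profile} as the set of tuples $(\lambda,p,q,i,z)$ with $i\in\{0,1\}$ such that $(p(a+i),q(\lambda a+z))$ lies in $R$ and in the belt of $\lambda$. Here $z$ is an integer with $|z|\le2C$. So there are at most $2k^2C^2(4C+1)\le C^4$ possible tuples, and two multiples $a,b$ of $P$ with $m_0<a<b\le H$ have the same profile.

For a pair in the belt of $\lambda$ with column at least $a$, let $\theta$ raise its counters by $b-a$ and $\lambda(b-a)$, respectively. This is well defined by (c), and it preserves the belt and the heads. Equality of the profiles gives $\theta(R[a,a+1])=R[b,b+1]$. Therefore the relation
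\[
R'=R[0,b]\ \cup\ \bigcup_{i\ge1}\theta^i(R[a+1,b])
\]
contains $\theta^i(R[a,b+1])$ for every $i\ge0$.

In particular $R'\supseteq R[0,b+1]$, so $R'\cup G$ covers the pairs of $R[0,b]$. Now let $x\in R[a+1,b]$, and consider the translation of counters that takes $x$ to $\theta^i(x)$. By (c) it acts as $\theta^i$ on the neighbours of $x$ in $R$, and so takes them into $R'$. By (b) and (c) it takes the neighbours of $x$ in $G$ into $G$. By locality, $R'\cup G$ covers $\theta^i(x)$. Thus $R'\cup G$ covers itself, and it contains the input pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poca}]
For $i\le k$, the relation $\sim_i$ is decidable in polynomial space, by a recursion of depth $i$ using Proposition~\ref{prop:cover}(1). So we can find $j$ and the exceptional configurations. By hill cutting, finiteness of $r(p(m))$ is a reachability question among configurations with counter at most $\max(m,k)+k^2$. By Savitch's theorem, membership in $G$ is therefore decidable in polynomial space.

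Now guess the set $R$ of Lemma~\ref{lem:pump} column by column, up to column $H+1$, and check the conditions of the lemma along the way. The neighbours of a pair in column $m$ lie in columns $m-1$, $m$ and $m+1$, so only three columns need to be stored. This takes polynomial space, and Savitch's theorem removes the guessing.
\end{proof}

\section{Conclusion}\label{sec:concl}

The ordinary bisimulation game can compare probabilities by discarding balls, and this suffices to reduce pPDA to PDA. For the three subclasses no reduction is needed. Probabilities enter those proofs only through path matching and a local, monotone covering test that runs in polynomial time. This explains why they leave the upper bounds unchanged. Our arguments do not narrow the gap for basic process algebras between EXPTIME-hardness~\cite{Kie13} and membership in 2-EXPTIME.

\end{document}
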